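\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem,array}
\usepackage[margin=2.2cm]{geometry}
\setlist[enumerate,1]{label=(\alph*),leftmargin=*}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}\renewcommand{\P}{\mathbb P}
\newcommand{\Bk}{\operatorname{Bk}}\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Pic}{\operatorname{Pic}}\newcommand{\ord}{\operatorname{ord}}
\newcommand{\hor}{_{\mathrm{hor}}}
\newcommand{\row}[1]{\ensuremath{\langle #1\rangle}}
\newcommand{\bb}{\mathbf}

\begin{document}
\title[$\Q$-homology planes and the Negativity Conjecture]{A short proof of the classification of
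$\Q$-homology planes satisfying the Negativity Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pe{\l}ka proved that the smooth $\Q$-homology planes $X\setminus D$ of log general type with
$\kappa(K_X+\frac12D)=-\infty$ form $39$ series, each coming from an arrangement of lines and conics.
We give a much shorter proof. The main observation is that the equality $e(X\setminus D)=1$ forces the
$j$-invariant of a pencil of four-pointed rational curves to be a Belyi map. Thirty of the series are then
read off from ten plane graphs with at most four vertices.
\end{abstract}
\maketitle

\section{Introduction}

All varieties are complex. A \emph{$\Q$-homology plane} is a smooth surface $S$ with the rational homology
of a point. Those which are not of log general type are well understood \cite{Mi}. The \emph{Negativity
Conjecture} of Palka \cite{Pa1} predicts that $\kappa(K_X+\frac12D)=-\infty$ for a log smooth completion
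$(X,D)$ of $S$. Pe{\l}ka \cite{Pe} classified the $\Q$-homology planes of log general type with this
property. The aim of this article is to simplify the proof of that classification. It is phrased in terms of
the following constructions, which go back to tom Dieck and Petrie \cite{tDP}.

\begin{dfn}[Expansion]
Let $(X',D')$ be a log smooth pair. Choose nodes $x_1,\dots,x_n$ of $D'$, the \emph{centers}, and pairs of
coprime positive integers $(u_i,w_i)$, the \emph{weights}. Blow up nodes over $x_i$ until its preimage is a
chain with a single $(-1)$-curve $A_i$, along which the two branches of $D'$ vanish to orders $u_i$ and
$w_i$. Let $D$ be the reduced total transform of $D'$ minus $\sum A_i$. The resulting pair $(X,D)$ is an
\emph{expansion} of $(X',D')$.
\end{dfn}

\begin{dfn}[tom Dieck--Petrie algorithm]\label{def:tdp}
Let $\mathfrak p\subseteq\P^2$ be an arrangement of lines and conics, $P$ a set of its singular points, and
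$X'\to\P^2$ its minimal log resolution. Let $D'$ be the reduced total transform of $\mathfrak p$ minus the
$(-1)$-curves over $P$. Every expansion of $(X',D')$ is said to be \emph{obtained from $(\mathfrak p,P)$ by
the tom Dieck--Petrie algorithm}.
\end{dfn}

Tables \ref{tab:1} and \ref{tab:2}, at the end of the article, list $51$ pairs $(Y,B)$ grouped in $39$ rows.
We call them \emph{models}.

\begin{dfn}\label{def:adm}
An expansion $(X,D)$ of the minimal log resolution $(X',D')$ of a model $(Y,B)$ is \emph{admissible} if the
following hold.
\begin{enumerate}[label=(A\arabic*)]
\item Deleting the centers from the dual graph of $D'$ leaves a spanning tree.
\item The vectors $([C],\ord_{A_1}C,\dots,\ord_{A_n}C)\in\Pic Y\oplus\Z^n$, where $C$ runs over the
components of $B$, are linearly independent.
\item In rows \row{36}--\row{38} only: all non-branching components of $D$ have self-intersection at most
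$-2$, and $\ind D>2$.
\end{enumerate}
\end{dfn}

Here $\ind D$ is the sum of the continued fractions of the maximal twigs of $D$, see Section \ref{sec:div}.
Thus (A2) and (A3) are explicit arithmetic conditions on the weights.

\begin{thm}\label{thm:main}
For a log smooth pair $(X,D)$ the following are equivalent.
\begin{enumerate}
\item $(X,D)$ is a minimal log smooth completion of a $\Q$-homology plane of log general type, and
$\kappa(K_X+\frac12D)=-\infty$.
\item $(X,D)$ is an admissible expansion over one of the models in Tables \ref{tab:1}--\ref{tab:2}.
\end{enumerate}
Every such pair is obtained by the tom Dieck--Petrie algorithm from one of the finitely many pairs
$(\mathfrak p,P)$ constructed in Section \ref{sec:planar}.
\end{thm}

This is the classification theorem of \cite{Pe}, and the rows are numbered as there. The data are presented
differently in three respects. The arrangements come from a few uniform rules, so they are not always the
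ones chosen in \cite{Pe}. The weights are restricted by (A2) and (A3) instead of row by row; this also
restores a surface which the printed restrictions omit, see Example \ref{ex:37}. Finally, we do not discard
different data leading to the same surface, which \cite{Pe} does in order to count isomorphism classes. We do
not reprove that count or the other corollaries of \cite{Pe}.

We follow \cite{Pa1,Pa2,Pe} in running the minimal model program with boundary $\frac12D$. The idea of first
contracting all bubbles is from \cite{Pe}, as is its use for quintics and in Lemma \ref{lem:big}. Rows
\row{36}--\row{39} go back to Miyanishi and Sugie \cite{MS}. The description of trigonal curves by
skeletons, including Lemma \ref{lem:belyi}, is due to Degtyarev \cite{De1,De2}, building on work of Orevkov.
We reprove the little of it that we need.

The main new step is Proposition \ref{prop:max}. It settles existence and uniqueness of all models in Table
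\ref{tab:2} at once, whereas \cite{Pe} treats them one by one and solves nineteen incidence problems for
lines and conics. Two further inputs of \cite{Pe} disappear. Proposition \ref{prop:mmp} does not use the
classification of Gorenstein del Pezzo surfaces, and Section \ref{sec:conv} does not use the structure
theory of surfaces with $\kappa\leq1$.

The article is organized as follows. Section \ref{sec:mmp} reduces the problem to four kinds of pairs
$(Y,B)$, which are classified in Sections \ref{sec:class} and \ref{sec:trig}. The arrangements are
constructed in Section \ref{sec:planar}, and the proof is completed in Section \ref{sec:conv}.

\section{Preliminaries}

\subsection{Divisors on surfaces}\label{sec:div}
An \emph{$m$-curve} is a smooth rational curve of self-intersection $m$. Let $D$ be a connected reduced
divisor on a smooth projective surface $X$. A component $C$ is a \emph{tip} if $C\cdot(D-C)=1$, and is
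\emph{branching} if $C\cdot(D-C)\geq3$. A $(-1)$-curve in an snc divisor is \emph{superfluous} if the
divisor stays snc after its contraction. A completion is \emph{minimal} if it has no such curve. A
\emph{bubble} is a $(-1)$-curve $A\not\subseteq D$ with $A\cdot D=2$ which meets $D$ in two points on
different components.

A \emph{twig} is a chain $T=T_1+\dots+T_r$ of non-branching smooth rational components, starting with a tip
$T_1$. We write $T=[a_1,\dots,a_r]$, where $a_i=-T_i^2$. Assume that all $a_i\geq2$, and put
$d(T)=\det(-T_i\cdot T_j)$ and
\[
\ind T=\frac{d(T-T_1)}{d(T)}=\cfrac{1}{a_1-\cfrac{1}{a_2-\cdots}}\ \leq\ 1-\frac1{d(T)}.
\]
This number strictly increases when the twig is lengthened. The \emph{bark} $\Bk T$ is the $\Q$-divisor
supported on $T$ with $\Bk T\cdot T_i=(K_X+D)\cdot T_i$ for all $i$. Its square is $-\ind T$, and its
coefficient at $T_r$ is $1/d(T)$. If $D$ is not a chain, $\ind D$ and $\Bk D$ denote the sums over all
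maximal twigs.

We use the following published results.

\begin{prop}\label{prop:known}
Let $(X,D)$ be a log smooth completion of a surface $S$.
\begin{enumerate}
\item \cite{Fu,GP}, \cite[III.4.2]{Mi} $S$ is a $\Q$-homology plane if and only if $X$ is rational and $D$
is a tree of rational curves whose components form a basis of $\Pic X\otimes\Q$. In this case $S$ is affine.
\item \cite{MT,GM} A $\Q$-homology plane of log general type contains no curve isomorphic to $\C^1$.
\item (Iitaka's easy addition) If $\kappa(S)=2$, then $F\cdot D\geq3$ for a fiber $F$ of any
$\P^1$-fibration of $X$.
\item \cite[6.20]{Fu} If $S$ is affine, $\kappa(S)=2$, the completion is minimal and $S$ contains no
$\C^1$, then $K_X+D-\Bk D$ is the positive part of the Zariski decomposition of $K_X+D$.
\end{enumerate}
\end{prop}

We also use the minimal model program for a projective klt surface pair \cite{Fo}: if the log canonical
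divisor has Iitaka dimension $-\infty$, then it is negative on some extremal ray, and this ray can be
contracted.

\begin{lem}\label{lem:ind}
Let $D\subseteq X$ be an snc tree of $\rho(X)$ rational curves with $(K_X+D)^2=-2$, whose non-branching
components have self-intersection at most $-2$. Then $\mathcal P=K_X+D-\Bk D$ satisfies
$\mathcal P^2=\ind D-2$. If $\ind D>2$, then $K_X+D$ is big.
\end{lem}
\begin{proof}
By the Hodge index theorem $D$ is not negative definite. So it is not a chain, and it supports a nonzero
effective nef divisor. The formula holds because $\mathcal P\cdot\Bk D=0$.

Assume $\ind D>2$. Then $\mathcal P$ or $-\mathcal P$ is big, and it suffices to show that
$\mathcal P\cdot C\geq0$ for every component $C$ of $D$. For non-branching $C$ this number is zero.
Otherwise it equals $C\cdot(D-C)-2-\sum1/d(T)$, summed over the maximal twigs meeting $C$. It can be negative
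only if $D$ consists of $C$ and three twigs with $\sum1/d(T)>1$. But then $\ind D<2$.
\end{proof}

\subsection{Double points}
We say that a reduced divisor \emph{has double points} if its multiplicity is everywhere at most $2$.

\begin{lem}\label{lem:inv}
Let $B\subseteq Y$ have double points, and let $(X,D)$ be an expansion of its minimal log resolution. Then
$\kappa(2K_X+D)=\kappa(2K_Y+B)$ and $(2K_X+D)\cdot(K_X+D)=(2K_Y+B)\cdot(K_Y+B)$.
\end{lem}
\begin{proof}
At each step we either blow up a point of multiplicity $2$ or $3$ and add the exceptional curve $E$ to the
boundary, or blow up a node and omit $E$. So the new boundary is the pullback of the old one minus $sE$, with
$s\in\{1,2\}$. The divisors $2K+B$ and $K+B$ change by $(2-s)E\geq0$ and $(1-s)E$ respectively, and
$(2-s)(1-s)=0$.
\end{proof}

\subsection{Hirzebruch surfaces}
On $\F_m$ we denote by $F$ a fiber and by $\Sigma$ a section with $\Sigma^2=-m$. On $\F_0$ we write $G$ for
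a fiber of the second ruling. A divisor $C$ has \emph{type} $(a,b)=(C\cdot\Sigma,C\cdot F)$, and then
$p_a(C)=(b-1)(a+\frac12mb-1)$. Hence a smooth rational bisection has type $(1,2)$ on $\F_0$ or $(0,2)$ on
$\F_1$, and a smooth rational trisection has type $(1,3)$ on $\F_0$. The horizontal part of a divisor $B$ is
denoted by $B\hor$.

\section{Expansions and minimal models}\label{sec:mmp}

In Sections \ref{sec:mmp}--\ref{sec:trig} we fix $(X,D)$ as in Theorem \ref{thm:main}(a), and put
$S=X\setminus D$. Choose a maximal family $A_1,\dots,A_n$ of disjoint bubbles. Contract them, and then
contract superfluous curves in the boundary as long as possible. Call the result $(X',D')$.

\begin{lem}\label{lem:bub}
The pair $(X,D)$ is an expansion of $(X',D')$. Moreover:
\begin{enumerate}
\item $X'\setminus D'$ is affine of log general type, has Euler characteristic $1$, and contains no $\C^1$.
\item $(X',D')$ has no bubbles.
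\item No $0$-curve $L\not\subseteq D'$ with $L\cdot D'=3$ passes through a center.
\end{enumerate}
\end{lem}
\begin{proof}
As $D$ is connected, the image of each $A_i$ is a node lying on a cycle of the boundary. As $D$ is minimal,
every curve contracted later passes through such a node, so it also lies on a cycle and is contracted to a
node. Hence the exceptional fibers are chains. Their $(-1)$-curves are among the $A_i$, by minimality of
$D$. No chain contains two of them, since $D$ is connected. So we have an expansion.

The surface $X'\setminus D'$ is $S$ minus disjoint copies of $\C^*$, which gives (a). A bubble on $X'$ would
lift to a bubble disjoint from all $A_i$, which gives (b). By (a), a curve $L$ as in (c) would be transversal
to both branches at the center and meet $D'$ in one more point. Its proper transform on $X$ is then a
$(-1)$-curve meeting the first exceptional curve $E$ over the center. If $E\not\subseteq D$ we get a $\C^1$
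in $S$. If $E\subseteq D$ we get a bubble disjoint from all $A_i$.
\end{proof}

Consider birational morphisms from $X'$ onto smooth surfaces which contract only components of $D'$ and map
$D'$ to a divisor with double points. Choose one, $(X',D')\to(Y,B)$, with $\rho(Y)$ minimal. It is the
minimal log resolution of $(Y,B)$, and $Y\setminus B=X'\setminus D'$. In particular $B$ is not negative
definite, and $(Y,B)$ has no bubbles.

\begin{prop}\label{prop:mmp}
One of the following holds.
\begin{enumerate}
\item $Y=\F_m$ and $F\cdot B=3$.
\item $Y=\P^2$ and $\deg B\in\{4,5\}$.
\item $Y=\F_2$ and $B=\Sigma+R$, where $R$ has type $(1,3)$.
\item $Y$ has a $\P^1$-fibration with a single degenerate fiber $T+2U+T'$, where $U\not\subseteq B$ is a
$(-1)$-curve and $T,T'$ are $(-2)$-curves. We have $B=T+T'+\Sigma+R$, where $\Sigma$ is a $(-2)$-section
meeting $T'$, and $R\cdot T=R\cdot U=R\cdot\Sigma=1$, $R\cdot T'=0$.
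\end{enumerate}
\end{prop}
\begin{proof}
Let $\Delta$ be the union of all twigs of $B$ consisting of $(-2)$-curves, and put $R=B-\Delta$. In this
proof a \emph{chain} means a connected component of $\Delta$. Let $Y\to\bar Y$ be the contraction of
$\Delta$; bars denote images. The pullback of $\bar R$ is $R+\Theta$, where the $i$-th curve from the tip in
a chain of length $l-1$ has coefficient $i/l$ in $\Theta$. So $2K_{\bar Y}+\bar R$ pulls back to
$M=2K_Y+R+\Theta$. The pair $(\bar Y,\frac12\bar R)$ is klt, and $\kappa(M)=-\infty$ by Lemma
\ref{lem:inv}.

For a curve $U\not\subseteq\Delta$ put $\lambda(U)=\bar U^2-U^2$. The inverse of the Cartan matrix of
$\mathrm A_{l-1}$ has entries $i(l-j)/l$ for $i\leq j$. Hence a chain contributes $i(l-i)/l\geq\frac12$ to
$\lambda(U)$ if $U$ meets it once, in its $i$-th curve. It contributes at least $2$ if $U$ meets it more than
once.

\smallskip
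\emph{Step 1. If $U\not\subseteq\Delta$, $U^2<0$ and $M\cdot U<0$, then $U$ is a $(-1)$-curve with
$U\cdot R+U\cdot\Theta<2$ and $U\cdot\Delta\geq2$. If moreover $U\subseteq B$, then $U\cdot\Delta\geq3$.}

Put $t=U\cdot\Delta$. If $U\not\subseteq B$, then $K_Y\cdot U<0$, so $U$ is a $(-1)$-curve and
$U\cdot R+U\cdot\Theta<2$. Since $U$ meets $B$ at least twice and is not a bubble, $t\geq2$.

Let $U\subseteq R$ and put $\beta=U\cdot(R-U)$. Adjunction gives $p_a(U)=0$ and
$-U^2+\beta+U\cdot\Theta<4$, where $U\cdot\Theta\geq t/2$. Suppose $U^2\leq-2$. If $\beta=0$, then $R=U$ and
$\bar U^2=U^2+U\cdot\Theta<0$, so $B$ is negative definite. If $\beta=1$, then $U^2=-2$ and $t\leq1$, so
$U\subseteq\Delta$. Both are false, so $U^2=-1$ and $\beta+t/2<3$. Suppose $t\leq2$. Contract $U$ and, if
$t>0$, one chain meeting it. The image of $B$ has multiplicity $\beta$ at the new point if $t=0$, and
$\beta+t-1$ otherwise. This is at most $2$, contrary to the minimality of $\rho(Y)$.

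\smallskip
\emph{Step 2. Either (a) holds or $\rho(\bar Y)=1$.}

Take an extremal ray on $\bar Y$ on which $2K_{\bar Y}+\bar R$ is negative. Curves as in Step 1 have
$\lambda(U)\geq1$, that is, $\bar U^2\geq0$. So the contraction of the ray is not birational. Suppose it is a
fibration over a curve. A degenerate fiber on $Y$ would have a unique component $U\not\subseteq\Delta$, which
is as in Step 1 and has $\lambda(U)=1$. Then $U$ meets exactly two chains, both of length one, so
$U\not\subseteq B$, $U\cdot\Theta=1$ and $U\cdot R=0$. Thus $U$ is a bubble, which is impossible. Hence
$Y=\F_m$ and $F\cdot B<4$, and Proposition \ref{prop:known}(c) gives (a).

\smallskip
From now on $\rho(\bar Y)=1$. Then $-K_{\bar Y}$ is ample and $\bar R\equiv-aK_{\bar Y}$ with $a<2$. Since
$K_{\bar Y}+\bar R$ is big, $a>1$. Put $d=K_Y^2$. The number $ad=-K_Y\cdot R$ is an integer, so $d\geq2$. If
$\rho(Y)=1$ we get (b). If $\rho(Y)=2$, then $Y=\F_2$ and $R$ has type $(1,b)$ with $a=(1+2b)/4$, so we get
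(a) or (c). Assume $\rho(Y)\geq3$. Then $Y$ contains $(-1)$-curves, and all other negative curves lie in
$\Delta$.

\smallskip
\emph{Step 3. Every $(-1)$-curve $U$ meets $\Delta$ only in tips of $B$. Either $d=2$ and $U$ meets three
chains of length one, or $U\not\subseteq B$, $U\cdot R=1$ and $U$ meets exactly two chains, once each.}

We have $\bar U\equiv-K_{\bar Y}/d$. So Step 1 applies, $\lambda(U)=1+1/d\leq\frac32$, and
$a=U\cdot R+U\cdot\Theta$. Together with the absence of bubbles this gives the dichotomy.

In the second case let the chains have lengths $l_1-1$ and $l_2-1$, and let $\theta_1,\theta_2$ be the
coefficients in $\Theta$ of the curves met by $U$. Then $\theta_1+\theta_2<1$. An inner curve of a chain
contributes at least $1$ to $\lambda(U)$, with equality only for the middle of $[2,2,2]$. So meeting an inner
curve would force $\theta_1=\theta_2=\frac12$. Hence $U$ meets end curves, and $1/l_1+1/l_2=1-1/d$. Suppose
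the first one is not a tip of $B$. Then $l_1\geq3$ and $\theta_1=1-1/l_1$, so $l_2>l_1$. Hence
$1-1/d\leq\frac7{12}$, so $d=2$ and $a=\frac32$. But $a>1+\theta_1\geq\frac53$, a contradiction.

\smallskip
\emph{Step 4. Case (d) holds.}

A $(-1)$-curve $U$ and two tips $T,T'$ meeting it form a fiber $T+2U+T'$ of a $\P^1$-fibration. Suppose all
$(-1)$-curves meet three chains. The third tip $T''$ meeting $U$ is a bisection, and is the only horizontal
curve in $\Delta$. Each vertical $(-1)$-curve then meets two vertical $(-2)$-curves, so all degenerate fibers
are of type $[2,1,2]$, and $T''$ meets their double components. As $\rho(Y)=8$, there are three of them. So
the double cover $T''\to\P^1$ has three branch points, which is absurd.

Thus we may choose $U$ meeting two chains. As $\lambda(U)>1$, we may assume that the chain of $T'$ has a
second curve $\Sigma$, which is a section. Suppose there is another degenerate fiber. By Step 3 its component
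meeting $\Sigma$ is not a $(-1)$-curve, so it is the third curve of that chain. The part of the chain beyond
$\Sigma$ then lies in this fiber, so it meets a $(-1)$-curve, contrary to Step 3. Hence $\rho(Y)=4$ and
$\Delta=T+T'+\Sigma$, which gives (d).
\end{proof}

\section{Ruled and planar models}\label{sec:class}

\begin{prop}\label{prop:class}
In cases (a) and (b) of Proposition \ref{prop:mmp}, the pair $(Y,B)$ is listed in Table \ref{tab:1}.
\end{prop}

We prove this in the three subsections below, using Lemma \ref{lem:bub} throughout.

\subsection{Case $F\cdot B=3$}
Call a fiber \emph{special} if it lies in $B$ or meets $B$ in two points. All other fibers meet $B$ in three
points. Since $e(Y\setminus B)=1$, there are exactly three special fibers.

The fiber through a singular point $x$ of $B\hor$ is not in $B$, and meets $B$ at $x$ with multiplicity $2$.
By Lemma \ref{lem:bub}(b), $x$ is not blown up by $X'\to Y$. By Lemma \ref{lem:bub}(c), it is not a center.
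As $D$ is a tree,
\begin{equation}\label{eq:forest}
B\hor\text{ is an snc divisor without cycles.}
\end{equation}

Suppose $B\hor$ consists of three sections. Two of them, $H_1$ and $H_2$, are disjoint, and
$H_2^2=-H_1^2=H_3\cdot(H_2-H_1)$. If $B\hor$ has $\nu$ nodes, then $B$ contains $3-\nu$ fibers. For $\nu=0$
we get \row{36}. For $\nu=1$ one of the sections is superfluous, contrary to the minimality of $Y$. For
$\nu=2$ we have $Y=\F_0$ and $G\cdot B=2$, contrary to Proposition \ref{prop:known}(c).

Suppose $B$ contains a bisection and $Y=\F_1$. By \eqref{eq:forest} the remaining section is $\Sigma$. It is
not superfluous, so all three special fibers lie in $B$. This is \row{38}.

In the remaining cases $Y=\F_0$, and $B\hor$ is either a curve $C$ of type $(1,3)$, or $C+G$ with $C$ of type
$(1,2)$. Since $G\cdot B\geq3$, the divisor $B$ contains at least two fibers. At least two special fibers are
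tangent to $C$, so some fiber in $B$ is. Hence \eqref{eq:forest} fails for the second ruling, and therefore
$G\cdot B\neq3$. Thus all three special fibers lie in $B$, so $B\hor$ has no node and $C$ is a trisection.

The ramification indices of $C$ on the special fibers are $(3,2,2)$ or $(3,3,1)$. The preimage of a fiber of
index $3$ meets the rest of $D'$ only once, so it contains no center and gives a full fiber in $D$. By
Proposition \ref{prop:known}(a), $D$ cannot contain two full fibers. We get \row{39}.

\subsection{Quartics}
A plane curve with double points, $c$ rational components and $e(\P^2\setminus B)=1$ has exactly $2c-2$
points with two branches. We call this the \emph{node count}.

Let $\deg B=4$. The tangent line at a point of type $\mathrm A_k$, $k\geq3$, lies in $B$, for otherwise it
gives a $\C^1$. This excludes two conics, which by the node count would be tangent. By Lemma
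\ref{lem:bub}(b),(c), a line joining a non-snc point of $B$ to another non-snc point, or to a center, also
lies in $B$. This excludes:
\begin{itemize}
\item an irreducible quartic, which would have three singular points;
\item a cubic and a line, since the cubic is singular and, by the node count, tangent to the line;
\item a conic and two lines: one line is tangent, and the other forms a cycle with the conic, so it meets the
conic in a center.
\end{itemize}
We are left with \row{37}.

\subsection{Quintics}\label{sec:quintic}
Again the tangent line at a point $\mathrm A_k$, $k\geq3$, lies in $B$, for otherwise it gives a $\C^1$ or a
bubble. So two non-linear components would meet transversally, which violates the node count. Five lines
violate it too. An irreducible $B$ would have six ordinary cusps. The projection from one of them would be a
triple cover $\P^1\to\P^1$ with at least five ramification points, which is impossible.

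Hence exactly one component $C$ is not a line, and its singularities are ordinary nodes and cusps. If $C$ is
a conic or a cubic, the node count gives \row{33}, \row{34} or \row{35}. If $C$ is a quartic, either it has
three cusps and meets the line in two points, or it has two cusps and a node and meets the line in one point.

By Pl\"ucker's formulas a tricuspidal quartic is dual to the nodal cubic. So it is unique, has one bitangent,
and \emph{has no flex}. This gives \row{27}. In the last case put the line at infinity. Then $C$ is
parametrized by polynomials of degrees $3$ and $4$, whose derivatives we may assume to vanish at $\pm1$. This
gives \row{26}.\qed

\section{Trigonal models}\label{sec:trig}

\subsection{Skeletons}
A reduced curve $\Gamma\subseteq\F_k$ of type $(0,3)$ disjoint from $\Sigma$ has an equation
$y^3+g_2y+g_3=0$, where $g_2,g_3$ are binary forms of degrees $2k,3k$. Put $\mathfrak d=4g_2^3+27g_3^2$ and
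$j=4g_2^3/\mathfrak d$. The fibers over the zeros of $\mathfrak d$ are called \emph{singular}. If $\Gamma$
has double points, they are of the following types.
\[
\begin{array}{c|c|l}
&\ord(g_2,g_3,\mathfrak d)&\text{position of the fiber}\\\hline
\mathrm I_l&(0,0,l)&\text{simple tangent for $l=1$; transversal through $\mathrm A_{l-1}$ for $l\geq2$}\\
\mathrm{II}&({\geq}1,1,2)&\text{inflectional tangent}\\
\mathrm{III}&(1,{\geq}2,3)&\text{tangent to a branch of an ordinary node}\\
\mathrm{IV}&({\geq}2,2,4)&\text{tangent at an ordinary cusp}
\end{array}
\]

\begin{lem}[cf.\ \cite{De1,De2}]\label{lem:belyi}
If $\Gamma$ has double points and $j$ is not constant, there are at least $k+2$ singular fibers. Suppose
there are exactly $k+2$, none of type $\mathrm{IV}$. Then $j$ is branched only over $0,1,\infty$. Its
ramification indices over $0$ are $3$, except for index $1$ at fibers $\mathrm{II}$. Those over $1$ are $2$,
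except for index $1$ at fibers $\mathrm{III}$.

Conversely, every map $j\colon\P^1\to\P^1$ with such ramification comes from a unique such curve $\Gamma$, up
to isomorphism.
\end{lem}
\begin{proof}
Let $n_1,\dots,n_4$ count the fibers of the four kinds. Then $\deg j=6k-2n_2-3n_3-4n_4$, and
\[
\#j^{-1}(0)\leq2k-n_3-n_4,\qquad \#j^{-1}(1)\leq3k-n_2-n_3-2n_4,\qquad \#j^{-1}(\infty)=n_1.
\]
By the Hurwitz formula these three sets have at least $\deg j+2$ points in total, with equality only if there
is no other branching. This gives $n_1+n_2+n_3+n_4\geq k+2$. In case of equality all zeros of $g_2$ and $g_3$
have the least possible order, which gives the indices.

Conversely, given $j$, call its simple points over $0$ and $1$ points II and III, respectively. The form
$g_2$ must have simple zeros at $j^{-1}(0)$ and at the points III. The form $g_3$ must have double zeros at
the points III, and simple zeros at the rest of $j^{-1}(1)$ and at the points II. For such forms,
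$g_2^3/g_3^2$ has the same divisor as $j/(1-j)$. So their degrees are $2k$ and $3k$ for some $k$, and we can
scale them to have $4g_2^3/(27g_3^2)=j/(1-j)$. This determines them up to rescaling $y$.
\end{proof}

By the Riemann existence theorem, such maps $j$ correspond bijectively, up to isomorphism, to their
\emph{skeletons} $j^{-1}[0,1]$. A skeleton is a connected graph in the oriented sphere with vertex set
$j^{-1}(0)$. Its vertices are trivalent, except for a univalent vertex at each fiber II. Each fiber III gives
a \emph{half-edge}, that is, an edge with a free end. Each fiber $\mathrm I_l$ gives a face of \emph{size}
$l$, that is, with $l$ corners.

\subsection{The skeleton of a model}
Consider cases (c) and (d) of Proposition \ref{prop:mmp}. In case (d) contract $U$ and then $T$. In both
cases we get a curve $R\subseteq\F_2$ of type $(1,3)$ with double points. In case (d) the fiber $T'$ meets
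$R$ only at one double point $q$. It is of type III if $U$ meets $B$ in three points, and of type IV if $R$
passes through $U\cap T$.

Let $F_p$ be the fiber through the point $p=R\cap\Sigma$; it differs from $T'$. If $F_p\subseteq R$, put
$k=2$ and $\Gamma=R-F_p$. Otherwise put $k=3$, blow up $p$ and contract $F_p$. This turns $R$ into a curve
$\Gamma\subseteq\F_3$ disjoint from $\Sigma$, with a double point at the image of $F_p$. We keep the name
$F_p$ for the new fiber.

\begin{prop}\label{prop:max}
The curve $\Gamma$ has non-constant $j$ and exactly $k+2$ singular fibers. The fiber $F_p$ has type
$\mathrm I_2$ if $k=3$, and type $\mathrm I_1$ or $\mathrm{II}$ if $k=2$. In case (d) the fiber $T'$ has type
$\mathrm{III}$. All other singular fibers have type $\mathrm I_l$.
\end{prop}
\begin{proof}
Define the \emph{excess} of a fiber $F\subseteq Y$ as $e(F\setminus B)+2$. Since $e(Y\setminus B)=1$,
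\begin{equation}\label{eq:five}
\text{the excesses add up to }5.
\end{equation}
A fiber contained in $B$ has excess $2$. Every singular fiber has excess at least $1$. Apart from $F_p$ and
$T'$, fibers of types II, III, IV have excess $2$. The fiber $T'$ has excess $1$ for type III and $2$ for
type IV.

Suppose $j$ is constant. Then there is no fiber $\mathrm I_l$, so by \eqref{eq:five} there are at most three
singular fibers. As $\deg\mathfrak d=6k$, we get $k=2$ and three fibers IV, of total excess $6$. This is
impossible, so Lemma \ref{lem:belyi} gives at least $k+2$ singular fibers.

If $k=3$, then by \eqref{eq:five} there are exactly five, all of excess $1$. For $F_p$ this means that it
meets $R$ in three distinct points, so it becomes $\mathrm I_2$. If $k=2$, then $F_p$ has excess $2$. So it
is singular, and there are exactly three other singular fibers, all of excess $1$. As $R$ has double points,
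$\Gamma$ is smooth along $F_p$.
\end{proof}

Thus $(Y,B)$ has a skeleton, with one half-edge in case (d) and none in case (c). The fiber $F_p$
\emph{marks} a bigon, a monogon or the unique univalent vertex. The number of trivalent vertices is
$6$, $4$ or $3$ respectively, and one less if there is a half-edge.

Conversely, every such marked skeleton defines a unique pair $(Y,B)$. Take $\Gamma$ from Lemma
\ref{lem:belyi}. If a bigon is marked, perform the elementary transformation at its node. Otherwise add the
marked fiber. This gives $R\subseteq\F_2$, and we put $B=R+\Sigma$. If there is a half-edge, with node $q$
and fiber $T'$, blow up $q$ to get $T$, blow up $T\cap T'$ to get $U$, and put $B=R+\Sigma+T+T'$. The divisor
$B$ has double points. By Euler's formula there are $k+2$ singular fibers, so \eqref{eq:five} holds and
$e(Y\setminus B)=1$.

\subsection{Enumeration}
Erase a marked bigon, joining its two outer edges; or replace a marked univalent vertex by a loop; or just
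forget the marking of a monogon. We get a \emph{basic graph}: a trivalent one with four vertices, or with
three vertices and a half-edge.

There are two trivalent plane graphs with two vertices: the theta, with faces $(2,2,2)$, and the dumbbell,
with faces $(4,1,1)$. Up to symmetry, a half-edge can be attached to a side of an edge in one way on the
theta and in three ways on the dumbbell. This gives the four basic graphs with a half-edge. Putting a loop on
the free end gives the four graphs with four vertices and a monogon. A graph with four vertices and no
monogon either has a bigon, and is then the theta with a bigon inserted, or is the tetrahedron. These six
graphs correspond to the six families of Beauville \cite{Be}.

Inserting a bigon into an edge adds two corners to each adjacent face, or four if the same face lies on both
sides. Shrinking a loop removes one corner from the surrounding face. Going through the edges and loops up to
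symmetry we get the following list. It shows the sizes of the unmarked faces, and exponents count different
marked skeletons with the same sizes.
\[
\begin{array}{c|c|l|l|l}
\text{basic graph}&\#\mathrm{Aut}&\text{bigon}&\text{monogon}&\text{univalent}\\\hline
(3,3,3,3)&12&(5,5,3,3)&&\\
(4,4,2,2)&4&(6,6,2,2),\ (6,4,4,2)&&\\
(5,5,1,1)&2&(7,7,1,1)^2,\ (9,5,1,1),\ (7,5,3,1)&(5,5,1)&(5,4,1)\\
(6,3,2,1)&1&(8,5,2,1)^2,\ (8,4,3,1),\ (6,5,4,1),&(6,3,2)&(5,3,2)\\
&&(10,3,2,1),\ (8,3,3,2)&&\\
(8,2,1,1)&2&(10,4,1,1),\ (12,2,1,1),\ (10,3,2,1)&(8,2,1)&(7,2,1)\\
(9,1,1,1)&3&(13,1,1,1),\ (11,3,1,1)&(9,1,1)&(8,1,1)\\\hline
(4,3,2)&1&(6,5,2)^2,\ (6,4,3),\ (5,4,4),\ (8,3,2)&&\\
(5,3,1)&1&(7,5,1)^3,\ (9,3,1),\ (7,3,3)&(5,3)&(4,3)\\
(6,2,1)&1&(8,4,1)^2,\ (10,2,1)^2,\ (8,3,2)&(6,2)&(5,2)\\
(7,1,1)&1&(11,1,1)^3,\ (9,3,1)^2&(7,1)^2&(6,1)^2
\end{array}
\]

The sizes determine the components of $\Gamma$. Let $r$ be the total ramification of its normalization over
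$\P^1$. An odd face or a half-edge contributes $1$ to $r$, and a univalent vertex contributes $2$. In the
list $r\in\{0,2,4\}$. If $\Gamma=C+H$ with $H$ a section, then $C\cdot H=2k$. A half-edge contributes $1$ to
this number, and a face of size $2m$ contributes $m$ or $0$. Hence:
\begin{itemize}
\item If $r=4$, then $\Gamma$ is irreducible, and so rational. This is clear if there is a fiber II.
Otherwise the only possible even face is a marked bigon, so a splitting would give $C\cdot H\leq2$.
\item If $r=0$, then $R$ consists of three sections, of types $(1,1)$, $(0,1)$, $(0,1)$.
\item If $r=2$, then $\Gamma=C+H$ with $C$ a rational bisection. On $\F_2$ these curves have types
$(0,2),(0,1)$ if $k=2$. If $k=3$ the types are $(1,2),(0,1)$ when the marked bigon is a point of $C\cap H$,
and $(0,2),(1,1)$ otherwise.
\end{itemize}
For $r=2$ the equality $C\cdot H=2k$ decides which faces are points of $C\cap H$, except for $(10,3,2,1)$
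and $(8,3,2)$. There exactly one of the two bigons is such a point, and either can be marked. This accounts
for the two occurrences of each of these entries.

\begin{lem}\label{lem:big}
In case (c), the singular point given by a face of size at least $6$ lies on a component of $R$ of type
$(0,1)$.
\end{lem}
\begin{proof}
Curves of type $(0,1)$ are graphs of quadratic polynomials. So one of them, $W$, passes through the first
three infinitely near double points of this singularity. We have $W\cdot B=7$. If $W\not\subseteq R$, then
$W$ gives a $\C^1$ or a bubble on $(X',D')$.
\end{proof}

In the upper part of the list this removes the irreducible curves with a face of size at least $6$. It also
removes the curves with components of types $(0,2),(1,1)$, namely $(8,4,3,1)$, $(12,2,1,1)$ and one
$(10,3,2,1)$. What remains is Table \ref{tab:2}. Together with Proposition \ref{prop:class} we have proved:

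\begin{prop}\label{prop:list}
The pair $(Y,B)$ is one of the models in Tables \ref{tab:1}--\ref{tab:2}. For every model, $B$ is connected,
has double points and rational components, and $e(Y\setminus B)=1$.\qed
\end{prop}

\section{Construction of planar divisors}\label{sec:planar}

Let $(X',D')$ be the minimal log resolution of a model. Call a birational morphism $\pi\colon X'\to\P^2$
\emph{neat} if $\pi_*D'$ consists of lines and conics, no fiber of $\pi$ contains two $(-1)$-curves, and each
contracted curve outside $D'$ is a $(-1)$-curve meeting $D'$ transversally in smooth points.

\begin{lem}\label{lem:neat}
Let $\pi$ be neat, and let $E'$ be the sum of the contracted curves outside $D'$. If $(X',D')$ is as in Lemma
\ref{lem:bub}, then it is the pair associated in Definition \ref{def:tdp} with $\mathfrak p=\pi_*D'$ and
$P=\pi(E')$.
\end{lem}
\begin{proof}
The components of $E'$ are disjoint, so the total transform $D'+E'$ of $\mathfrak p$ is snc. It has no
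superfluous curve, by minimality of $D'$ and Lemma \ref{lem:bub}(a),(b). So $\pi$ is the minimal log
resolution, and the $(-1)$-curves over $P$ are exactly the components of $E'$.
\end{proof}

\begin{prop}\label{prop:neat}
Every model other than \row{36} admits a neat morphism.
\end{prop}

For \row{35} and \row{37} take $X'\to Y$. For \row{38} contract also $\Sigma$. In the other cases $\pi$ will
be a composition $X'\to Z\to\P^2$, where $Z$ is a blowup of $\P^2$, $\F_2$ or $\F_0$ in three points,
possibly infinitely near. Let $D_Z$ be the image of $D'$.

The map $X'\to Z$ is an isomorphism away from the singular points of $D_Z$. It contracts curves outside $D'$
only for Table \ref{tab:2}, and those are among $U$ and the proper transforms of fibers $\mathrm I_l$. These
are $(-1)$-curves meeting $D'$ as required. In each construction the fibers of $\pi$ arise from single
sequences of infinitely near points, so each contains one $(-1)$-curve. It remains to check the degrees, and
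that the $(-1)$-curves outside $D_Z$ contracted by $Z\to\P^2$ meet $D_Z$ transversally in smooth points.

\subsection{Quintics}
In rows \row{26}, \row{27} take the quadratic transformation centered at the three singular points of the
quartic. In rows \row{33}, \row{34} center it at the singular point of the cubic and the two points of
tangency. All components then have degree at most $2$. By B\'ezout's theorem the three contracted lines are
nowhere tangent to $B$ and contain no further singular point of $B$.

\subsection{Reducible trigonal curves}
Choose three double points of $R\subseteq\F_2$ as follows. The required tangencies can be read from Table
\ref{tab:2}.
\begin{itemize}
\item If $R\hor=C+H$ with $C$ of type $(1,2)$, take the two double points of $C$ and a point where $H$ is
tangent to $C$.
\item If $R\hor=C+H$ with $C$ of type $(0,2)$, take the double point of $C$ and the first two points of a
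contact of order at least $3$ between $C$ and $H$.
\item If $R=C+H+H'$ with $C$ of type $(1,1)$, take the first two points of a contact of order $3$ between $C$
and $H$, and a point where $H'$ is tangent to $C$.
\end{itemize}
Let $Z$ be their blowup and let $W$ be the curve of type $(0,1)$ through them. It is not a component of $R$.
Elementary transformations at the three points lead to $\F_1$ with negative section $W$, which we contract.
Vertical curves and $\Sigma$ get degree at most $1$. A curve of type $(a,b)$ with multiplicities $m_i$ at the
three points gets degree $a+3b-m_1-m_2-m_3$. For the components of $R$ this is at most $2$.

On $Z$ the section $W$ is disjoint from $\Sigma$ and $C$, and $W\cdot R=1$. It is also disjoint from $H$ if
$R$ has three components. Every singular point of $D_Z$ lies on one of the curves just shown to be disjoint
from $W$, or is a node of a fiber. So $W$ meets $D_Z$ as required.

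\subsection{Irreducible trigonal curves and row \row{39}}
Let $C=R\hor$ be irreducible. It has $6$ double points if $k=3$ and $4$ if $k=2$, counting infinitely near
ones. Elementary transformations at all of them make $C$ a smooth trisection. So we get a morphism
$X'\to\F_0$. With $x$ the coordinate on the base, the images of $C$ and $\Sigma$ are graphs
\[
C=\{x=f(t)\},\quad \deg f=3,\qquad \Sigma=\{t=g(x)\},\quad \deg g=k-1.
\]
A singular point of $C$ with delta invariant $\delta$ turns into a fiber contained in the boundary, on which
$C$ and $\Sigma$ have a contact of order $\delta$. We call it a \emph{contact point}; all its $\delta$
infinitely near points are blown up in $X'$. The fiber of a cusp is tangent to $C$ away from its contact
point. The fiber of a half-edge is tangent to $C$ at its contact point.

Choose three points on $C$:
\begin{itemize}
\item for $k=2$, any three of the four contact points;
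\item in row \row1, the contact points in three different fibers;
\item in rows \row2--\row5, the first three infinitely near contact points of the cusp with $\delta\geq3$;
\item in row \row{39}, where $Y=\F_0$ and $C$ is the trisection, the three points where fibers are tangent to
$C$.
\end{itemize}
Let $Z$ be their blowup, and let $W\sim F+G$ be the graph of the M\"obius transformation through them.
Perform elementary transformations at these points with respect to the ruling $|G|$, and contract $W$. Lines
pull back to $F+2G$ minus the three points. So $C$ becomes a conic, $\Sigma$ a conic or a point, and vertical
curves get degree at most $2$.

On $Z$, the contracted members of $|G|$ are sections of $|F|$ disjoint from $C$. They meet $\Sigma$ once if
$k=3$, and not at all if $k=2$. Every singular point of $D_Z$ lies on $C$, or on $\Sigma$ with $k=2$, or is a
node of a fiber. So these curves are as required.

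It remains to consider $W$. If $k=2$, then $W=\Sigma\subseteq D'$. Otherwise $W$ is a section which on $Z$
meets $C$ transversally in a single point $z$, and meets no other horizontal component of $D_Z$. We must show
that $z$ lies on no vertical component of $D_Z$. In row \row{39} this holds because $W$ is transversal to
the fibers. In rows \row1--\row5 it holds in a fiber containing a chosen point: there $W$ meets the last
exceptional curve, which either meets $C$ on $\Sigma$ or is not in $D_Z$. So suppose that $z$ lies on another
boundary fiber, necessarily away from its contact point.

\smallskip
\emph{Row \row1.} Here $z$ is the tangency point in the fourth fiber. Contract on $Z$ the proper transforms
of the other three fibers, and $W$. Then $C$ becomes a tricuspidal quartic and $z$ becomes a flex. This
contradicts Section \ref{sec:quintic}.

\smallskip
\emph{Rows \row2--\row5.} Choose coordinates in which $W=\{t=x\}$, $z=(0,0)$, the chosen contact point is
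$(\infty,\infty)$, and the double pole of $f$ is $t=1$. Then
\[
f(t)=t+\frac{\lambda t}{(t-1)^2},\qquad g(x)=x+\frac{\mu}{x-b},\qquad \lambda\neq0.
\]
The fiber $x=0$ is tangent to $C$, so $t((t-1)^2+\lambda)$ has a double root. Hence $\lambda=-1$ and the
double root is $z$. So this is the fiber of a cusp, with contact point $t=2$, and $g(0)=2$ gives $\mu=-2b$.

The other critical points of $f$ are the roots $\gamma,\bar\gamma$ of $t^2-3t+4$, and
$f(\gamma)=(7\gamma-4)/4$. Let $\gamma$ be the contact point of the half-edge. Then $g(f(\gamma))=\gamma$
gives
\[
b=(37\gamma-76)/44 .
\]
The delta invariants of the cusps add up to $5$, so one of the following holds.
\begin{itemize}
\item The contact over $\infty$ has order $4$. Then $\lambda+\mu=0$, so $b=-\frac12$.
\item The contact over $0$ has order $2$. Then $g'(0)f'(2)=1$, so $b=-\frac83$.
\item There is a third cusp. Its contact point is the simple root $2+f(\bar\gamma)-2\bar\gamma$ of
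$f(t)=f(\bar\gamma)$. Equating it to $g(f(\bar\gamma))$ gives $b=(5-3\gamma)/2$.
\end{itemize}
Each contradicts the value of $b$ found above, since $\gamma\notin\Q$. This proves Proposition
\ref{prop:neat}.\qed

\section{The surfaces in Theorem \ref{thm:main} are of log general type}\label{sec:conv}

Let $(Y,B)$ be any model, and let $(X,D)$ be an expansion over it satisfying (A1). Then $D$ is a rational
tree and $e(X\setminus D)=1$, so $D$ has $\rho(X)$ components.

Put $N=-(2K_Y+B)$. For the quintics $N$ is a line. In rows \row{36}, \row{37}, \row{38}, \row{39} it is
$F+G$, a conic, $\Sigma+F$ and $G$, respectively. In Table \ref{tab:2} it is $U$ if there is a half-edge and
$F$ otherwise. In every case $N$ is nonzero and effective, and $N\cdot(K_Y+B)=2$. Since
$D\cdot(K_X+D)=-2$, Lemma \ref{lem:inv} gives
\begin{equation}\label{eq:num}
\kappa(K_X+\tfrac12D)=-\infty,\qquad (K_X+D)^2=-2 .
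\end{equation}

\begin{prop}\label{prop:gt}
Outside rows \row{36}--\row{38}, all non-branching components of $D$ have self-intersection at most $-2$, and
$K_X+D$ is big.
\end{prop}
\begin{proof}
Let $C$ be a component of $B$ with $c$ cusps, containing $s$ snc nodes of $B$. Blowing up all double points
of $B$ makes its components smooth and disjoint, and $2K+B$ remains the pullback of $-N$. By adjunction $C$
then has self-intersection $N\cdot C-4$. So on $X'$ it has self-intersection $N\cdot C-4+s-2c$. By the
tables this is at most $-2$, except for some branching $(-1)$-curves in rows \row7, \row{21}, \row{29},
\row{31}--\row{35}, \row{39}. The exceptional $(-1)$-curves of $X'\to Y$ are branching, except those over an
ordinary node of a component, and these contain a center by (A1). A negative curve through a center gets
self-intersection at most $-2$. This proves the first assertion.

Let $(X_1,D_1)$ be the expansion with the same centers and all weights $(1,1)$. Both on $X$ and on $X_1$, the
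divisor $K+D+\sum A_i$ is the pullback of $K_{X'}+D'$. Hence $K_X+D$ is at least the pullback of
$K_{X_1}+D_1$. So we may assume that all weights are $(1,1)$. A center then just deletes an edge of the graph
and lowers two self-intersection numbers by $1$. By Lemma \ref{lem:ind} it suffices to show that $\ind D>2$.

The following features of $(Y,B)$ give twigs of $D$ with distinct tips. In the last line we use that the
cycle made by the node contains a center.
\[
\begin{array}{l|l|l}
\text{feature}&\text{twigs}&\text{contribution}\\\hline
\text{Table \ref{tab:2}, no half-edge}&[2]&1/2\\
\text{Table \ref{tab:2}, half-edge}&[2],\ [2,2]&7/6\\
\text{cusp }\mathrm A_{l-1}&[2],\ [2,\dots,2,3]&3/2-2/l\\
\text{contact of order $m$ of two components}&m-1\text{ curves }[2]&1-1/m\\
\text{point $\mathrm A_{2m-1}$ of one component}&m\text{ curves }[2]&1-1/(m+1)
\end{array}
\]
A marked monogon gives a contact of order $2$ with $F_p$, and a marked univalent vertex one of order $3$. The
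contributions add up to more than $2$ in all rows except the six below. Lengthening a twig or creating a new
tip strictly increases the sum.

\emph{Row \row{21}.} The sum is $\frac{59}{30}$, and the section in $R$ is a further tip $[3]$.

\emph{Rows \row{34}, \row{39}.} The sum is $2$; in \row{39} this includes the fiber $x=\infty$, which is a
tip $[3]$. A center on the last exceptional curve over a tangency lengthens a twig. If there is no such
center, then a line in \row{34}, or a fiber in \row{39}, becomes a new tip.

\emph{Rows \row{32}, \row{33}.} One center lies on the cycle of length two. After it is blown up, both
boundaries become a cycle $C,E_1,L_1,L_2,E_2$ with $E_i^2=-1$ and $C^2=L_i^2=-2$, with a twig $[2]$ on $C$
and $[2,2]$ on each $E_i$. The sum is $\frac{11}6$. A second center on some $L_i$ makes it a tip $[3]$. A
second center at $C\cap E_i$ leaves twigs $[2,2]$, $[2,3]$, $[2,2,2,2,2]$, so $\ind D=\frac{21}{10}$.

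\emph{Row \row{35}.} Here $D'$ has a triangle of $(-1)$-curves $L_i$. Each is joined to a $(-2)$-curve $C$ by
a $(-1)$-curve $E_i$ carrying a twig $[2]$. The sum is $\frac32$, so we must gain more than $\frac12$. There
are three centers, at least one of them a vertex of the triangle.
\begin{itemize}
\item If all three are vertices, we gain three tips $[3]$.
\item If exactly two are, say both on $L_1$, then $L_1$ is a tip $[3]$, and we may assume that the third
center is on $E_2$. It gives a second tip $[3]$, or lengthens $[2]$ to $[2,2,2,2]$. We gain at least
$\frac13+\frac3{10}$.
\item If only $L_1\cap L_2$ is, the other centers lie on two different $E_i$, and each gains at least
$\frac16$. A new tip is $[3]$ or $[4]$ and gains at least $\frac14$ more. If there is no new tip, then up to
symmetry these centers are $C\cap E_1$ and $L_3\cap E_3$. The twigs are then $[2]$, $[2,2,3]$,
$[2,2,2,2,2]$, so $\ind D=\frac{43}{21}$.\qedhere
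\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Dividing $\Pic X$ by the components of $D$ which are exceptional over $Y$ gives
$\Pic Y\oplus\bigoplus\Z A_i$. The proper transform of a component $C$ of $B$ maps to
$[C]-\sum(\ord_{A_i}C)A_i$. So by Proposition \ref{prop:known}(a), an expansion over a model is a completion
of a $\Q$-homology plane if and only if (A1) and (A2) hold.

Assume (b). Then $X\setminus D$ is a $\Q$-homology plane, and $\kappa(K_X+\frac12D)=-\infty$ by
\eqref{eq:num}. The completion is minimal and $K_X+D$ is big, by Proposition \ref{prop:gt} or by (A3) and
Lemma \ref{lem:ind}. This gives (a).

Assume (a). By Lemma \ref{lem:bub} and Proposition \ref{prop:list}, $(X,D)$ is an expansion over a model, and
it satisfies (A1) and (A2). A non-branching component of $D$ is not a $(-1)$-curve, by minimality. If its
self-intersection were non-negative, we could blow up nodes on it to make it a non-branching $0$-curve,
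contrary to Proposition \ref{prop:known}(c). Now Proposition \ref{prop:known}(d), formula \eqref{eq:num} and
Lemma \ref{lem:ind} give $\ind D-2=\mathcal P^2>0$. So (A3) holds, which gives (b).

Outside row \row{36}, the last assertion follows from Lemma \ref{lem:neat} and Proposition \ref{prop:neat}.
Consider row \row{36}, and suppose that all weights are $(1,1)$. By (A3) no component of $B$ contains exactly
one center. So $D$ consists of two branching curves and four tips $[2]$, and $\ind D=2$, contrary to (A3).
Hence some center $x$ has another weight, and $(X,D)$ is an expansion of the total transform of $B$ on the
blowup of $x$. Contracting the two fibers through $x$ exhibits that pair as the minimal log resolution of
five lines with two triple points. We take these lines for $\mathfrak p$, and $P=\emptyset$.
\end{proof}

\section{Comparison with the literature}

Condition (A2) says that a square determinant is nonzero. Its absolute value is $\#H_1(S;\Z)$, see
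\cite{tDP}.

\begin{ex}
In row \row{19} we have $B=\Sigma+C+F_p$ with $C\sim3\Sigma+6F$. For a center at the transversal point of
$C\cap F_p$, with weight $(u,w)$, the determinant is $\pm(u-6w)$. For a center on $C$ over the tangency, the
orders of $C$ and $F_p$ are $u+2w$ and $2w$, and the determinant is $\pm(u-10w)$. We recover the conditions
$u/w\neq6$ and $u/w\neq10$ of \cite{Pe}.
\end{ex}

\begin{ex}\label{ex:37}
In row \row{37} take the centers $L_1\cap L_2$, $L_2\cap L_3$, $L_3\cap L_1$ with weights $(2,1)$, $(3,1)$,
$(1,2)$. The determinant is $\pm8$. The branching components of $D$ are the $1$-curve $L_4$, with twigs $[3]$
and $[2,3]$, and the $(-1)$-curve $L_3$, with twigs $[2]$ and $[2,2]$. So $\ind D=\frac{21}{10}$, and the
expansion is admissible. The arXiv version of \cite{Pe} excludes from this row all triples of ratios
$u_i/w_i$ containing both $2$ and $\frac12$, and no other row has a $1$-curve in the boundary. That
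restriction is therefore slightly too strong, and should be replaced by (A3).
\end{ex}

\section*{Tables}

Each row of Table \ref{tab:1} is a single model. Table \ref{tab:2} lists marked skeletons by the sizes of
their unmarked faces; they and their models are constructed in Section \ref{sec:trig}. An exponent is the
number of models in the row. A face of size $l\geq2$ is a point $\mathrm A_{l-1}$ of $R$. It is printed in
bold if its two branches lie on different components.

\begin{table}[ht]
\begin{tabular}{c|c|l}
row&$Y$&$B$\\\hline
\row{26}&$\P^2$&the quartic $t\mapsto(t^3-3t,\,t^4-2t^2)$ and the line at infinity\\
\row{27}&$\P^2$&the tricuspidal quartic and its bitangent\\
\row{33}&$\P^2$&a nodal cubic and two inflectional tangents\\
\row{34}&$\P^2$&a cuspidal cubic, its inflectional tangent, and the tangent at another smooth point\\
\row{35}&$\P^2$&a conic and three tangents\\
\row{36}&$\F_0$&three fibers of each ruling\\
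\row{37}&$\P^2$&four lines in general position\\
\row{38}&$\F_1$&$\Sigma$, a smooth curve of type $(0,2)$, its two tangent fibers, and a third fiber\\
\row{39}&$\F_0$&the curve $x=t^3-3t$ and the fibers $x=2,-2,\infty$
\end{tabular}
\medskip
\caption{Planar and ruled models.}\label{tab:1}
\end{table}

\begin{table}[ht]
\begin{tabular}{l|ll|ll}
marking&\multicolumn{2}{c|}{no half-edge}&\multicolumn{2}{c}{one half-edge}\\\hline
bigon&\row1\ $(5,5,3,3)$&\row{21}\ $(\bb{10},4,1,1)$&\row2\ $(7,3,3)$&\row3\ $(11,1,1)^3$\\
&\row{22}\ $(\bb6,5,\bb4,1)$&\row{23}\ $(\bb8,5,\bb2,1)^2$&\row4\ $(7,5,1)^3$&\row5\ $(9,3,1)^3$\\
&\row{24}\ $(\bb{10},3,2,1)$&\row{25}\ $(\bb8,3,3,\bb2)$&\row6\ $(\bb{10},2,1)^2$&\row7\ $(\bb8,3,\bb2)$\\
&\row{31}\ $(\bb6,\bb4,\bb4,\bb2)$&\row{32}\ $(\bb6,\bb6,\bb2,\bb2)$&\row8\ $(\bb6,\bb4,3)$&\row9\ $(\bb8,3,2)$\\
&&&\row{10}\ $(\bb8,4,1)^2$&\row{13}\ $(\bb6,5,\bb2)^2$\\
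&&&\row{14}\ $(5,\bb4,\bb4)$&\\\hline
monogon&\row{19}\ $(5,5,1)$&\row{29}\ $(\bb6,3,\bb2)$&\row{11}\ $(7,1)^2$&\row{16}\ $(5,3)$\\
&\row{30}\ $(\bb8,2,1)$&&\row{28}\ $(\bb6,2)$&\\\hline
univalent&\row{18}\ $(5,4,1)$&\row{20}\ $(5,3,2)$&\row{12}\ $(6,1)^2$&\row{15}\ $(4,3)$\\
vertex&&&\row{17}\ $(5,2)$&
\end{tabular}
\medskip
\caption{Trigonal models.}\label{tab:2}
\end{table}

\end{document}
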